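\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\rd{{\mathrm{d}}}
\def\re{{\mathrm{e}}}
\def\bulk{{\rm bulk}}

\title[Gap filling for irrational cuts]{A short proof of gap filling for periodic systems with an irrational cut}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an elementary proof of Gontier's theorem that a periodic Schr\"odinger operator, restricted to a half-plane of irrational slope with Dirichlet conditions, has no spectral gap. By moving the cut in small steps, we show that every real energy outside the spectrum lies below it. The potential is only assumed to be bounded, and the proof works in every dimension $d \ge 2$.
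\end{abstract}

\maketitle

\section{Introduction}

This note is about the spectrum of a two-dimensional crystal which occupies a half-plane. Let $V \in L^\infty(\R^2)$ be real-valued and $\Z^2$-periodic, let $R_\theta$ be the rotation of angle $\theta$, and set $V_\theta(x) := V(R_\theta^{-1} x)$. The crystal is described by
\[
    H^D[\theta] := -\Delta + V_\theta \quad \text{on $L^2(\R^2_+)$, with domain $H^2(\R^2_+) \cap H^1_0(\R^2_+)$},
\]
where $\R^2_+ := (0, \infty) \times \R$. The spectrum $\sigma_\bulk$ of $-\Delta + V_\theta$ on the whole plane does not depend on $\theta$, and may have gaps. Gontier proved that none of them survives an irrational cut.

\begin{theorem}[{\cite[Theorem 1 and Remark 2]{Gon}}] \label{th:main}
    Assume that $\tan \theta \in \R \setminus \Q$. Then
    \[
        \sigma(H^D[\theta]) = [\Sigma, \infty), \quad \text{where} \quad \Sigma := \inf \sigma_\bulk.
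    \]
\end{theorem}

The filling of gaps had been found by Hempel and Kohlmann~\cite{HK2} for grain boundaries in the limit of small angles. The only proof of Theorem~\ref{th:main} that we know of is the original one, which builds on their method. It starts from the spectral flow of a dislocated operator, computed in~\cite{HK1}, and transfers it to Dirichlet cuts of rational slope. This produces edge states for rational angles $\theta_n \to \theta$. Elliptic $L^p$ estimates and Combes--Thomas bounds then give a nonzero bounded limit of these states, which solves the equation for a translated potential, and one concludes by ergodicity. The same route is indicated in~\cite{GGV} for tight-binding models with soft walls. See~\cite{AW} for recent work on irrational edges.

Our proof stays at the given angle $\theta$ and constructs no edge state. We take a real energy $E \notin \sigma(H^D[\theta])$ and show that $H^D[\theta] \ge E$. Since the slope is irrational, a lattice translation can move the cut by a distance $h > 0$ as small as we like, and this does not change the operator up to unitary equivalence. We solve the Dirichlet problem at energy $E$, with a fixed compactly supported source, for the cuts at $0, h, 2h, \dots$ One integration by parts shows that the quadratic form of the solution cannot increase from one cut to the next. It vanishes once the cut has passed the source, so it was nonnegative at the start. Only basic facts on Sobolev spaces in a half-plane are needed. We use none of the tools listed above, and no Bloch theory.

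The ingredients have classical ancestors. Translating the crystal with respect to the cut is central in~\cite{HK1, HK2, Gon}, and it is observed in~\cite{Gon} that lattice translations give equivalent cuts. Deducing positivity from invertibility on a shrinking family of domains is the idea behind Jacobi's conjugate point criterion, which the index theorems of Smale~\cite{Sma} and Uhlenbeck~\cite{Uhl} extend to elliptic operators on bounded domains. Here the compactness of that setting is missing. We replace it by Lemma~\ref{lem:step}, whose proof is a form of the Aubin--Nitsche duality argument, as applied to indefinite forms by Schatz~\cite{Sch}. No result from these papers is used below.

\begin{remark}
    Our argument relies on the inclusions between Dirichlet form domains. It does not address the variants with Neumann conditions or domain walls which are also indicated in~\cite{Gon}.
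\end{remark}

Theorem~\ref{th:main} is proved in Sections~\ref{sec:background} and~\ref{ssec:irrational}. The rest of the note records two by-products: a bound on the gaps for rational angles, and the case of higher dimensions.

\section{Background} \label{sec:background}

\subsection{Half-plane Hamiltonians}

For $t \in \R$, we set $\Omega_t := (t, \infty) \times \R$ and
\[
    H_t := -\Delta + V_\theta \quad \text{on $L^2(\Omega_t)$, with domain $D(H_t) := H^2(\Omega_t) \cap H^1_0(\Omega_t)$},
\]
so that $H_0 = H^D[\theta]$. These operators commute with complex conjugation, and we work with real-valued functions. Elements of $H^1_0(\Omega_t)$ are extended by zero to $\R^2$. Thus $H^1_0(\Omega_t) \subset H^1_0(\Omega_s)$ for $s \le t$.

We use the following standard facts (see~\cite[Chapter 9]{Bre}). The operator $H_t$ is self-adjoint and bounded from below, with form domain $H^1_0(\Omega_t)$. The trace $w \mapsto w(t, \cdot)$ is bounded from $H^1(\Omega_t)$ to $L^2(\R)$. For $w \in H^1(\Omega_t)$ and $z \in H^2(\Omega_t)$, Green's formula reads
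\begin{equation} \label{eq:Green}
    \int_{\Omega_t} w \, (-\Delta z) = \int_{\Omega_t} \nabla w \cdot \nabla z + \int_\R w(t, x_2) \, \partial_1 z(t, x_2) \, \rd x_2.
\end{equation}
Finally, if $w \in H^1_0(\Omega_{t-h})$ with $h > 0$, and $S := (t-h, t) \times \R$, then
\begin{equation} \label{eq:strip}
    \| w(t, \cdot) \|_{L^2(\R)}^2 \le h \| \nabla w \|_{L^2(S)}^2
    \quad \text{and} \quad
    \| w \|_{L^2(S)}^2 \le h^2 \| \nabla w \|_{L^2(S)}^2.
\end{equation}
Both bounds follow from $w(x_1, x_2) = \int_{t-h}^{x_1} \partial_1 w(s, x_2) \, \rd s$ and the Cauchy--Schwarz inequality.

\subsection{Moving the cut} \label{ssec:moving}

The first coordinates of the vectors of $R_\theta \Z^2$ form the group
\[
    G_\theta := \Z \cos \theta + \Z \sin \theta.
\]
If $a \in R_\theta \Z^2$ has first coordinate $t$, the translation by $a$ preserves $V_\theta$ and maps $\Omega_0$ onto $\Omega_t$. So $H_t$ is unitarily equivalent to $H_0$ for all $t \in G_\theta$.

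Fix $E \in \R \setminus \sigma(H_0)$. We set $M := \| V - E \|_\infty$ and, for $u, v \in H^1(\R^2)$,
\[
    Q(u, v) := \int_{\R^2} \big( \nabla u \cdot \nabla v + (V_\theta - E) u v \big), \qquad Q(u) := Q(u,u).
\]
By the closed graph theorem, $(H_0 - E)^{-1}$ is bounded from $L^2(\Omega_0)$ to $H^2(\Omega_0)$. Since the trace is bounded, there is a constant $C$ such that
\begin{equation} \label{eq:normal}
    \forall z \in D(H_t), \quad \| \partial_1 z(t, \cdot) \|_{L^2(\R)} \le C \| (H_t - E) z \|_{L^2(\Omega_t)}
\end{equation}
for $t = 0$. By translation, $H_t - E$ is invertible for every $t \in G_\theta$, and~\eqref{eq:normal} holds for all these $t$ \emph{with the same constant $C$}.

\begin{lemma} \label{lem:step}
    Let $h > 0$ satisfy $M h (C^2 + h) \le 1$, and let $t \in G_\theta$. If $w \in H^1_0(\Omega_{t-h})$ is such that $Q(w, v) = 0$ for all $v \in H^1_0(\Omega_t)$, then $Q(w) \ge 0$.
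\end{lemma}

\begin{proof}
    Let $z := (H_t - E)^{-1} (w|_{\Omega_t})$. We have $z \in H^1_0(\Omega_t)$, hence $Q(w, z) = 0$. By~\eqref{eq:Green} and~\eqref{eq:normal},
    \begin{align*}
        \| w \|_{L^2(\Omega_t)}^2 = \int_{\Omega_t} w \, (H_t - E) z
        & = Q(w, z) + \int_\R w(t, x_2) \, \partial_1 z(t, x_2) \, \rd x_2 \\
        & \le C \| w(t, \cdot) \|_{L^2(\R)} \| w \|_{L^2(\Omega_t)}.
    \end{align*}
    So $\| w \|_{L^2(\Omega_t)} \le C \| w(t, \cdot) \|_{L^2(\R)}$. With~\eqref{eq:strip}, this gives
    \[
        \| w \|_{L^2(\R^2)}^2 = \| w \|_{L^2(\Omega_t)}^2 + \| w \|_{L^2(S)}^2 \le h (C^2 + h) \| \nabla w \|_{L^2(\R^2)}^2.
    \]
    Therefore $Q(w) \ge \| \nabla w \|_{L^2(\R^2)}^2 - M \| w \|_{L^2(\R^2)}^2 \ge 0$.
\end{proof}

\section{Application to the cut crystal}

\subsection{Irrational angles} \label{ssec:irrational}

We prove Theorem~\ref{th:main}. Let $E \in \R \setminus \sigma(H_0)$, and let $M$, $Q$ and $C$ be as above. Since $\tan \theta$ is irrational, $G_\theta$ is dense in $\R$. We can therefore choose $h \in G_\theta$ with $h > 0$ and $M h (C^2 + h) \le 1$.

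\medskip

{\bf Step 1: Pushing the cut past a source.}
Let $\phi \in C^\infty_0(\Omega_0)$, and let $f := (H_0 - E) \phi$, which is a compactly supported function in $L^2(\Omega_0)$. For $j = 0, 1, 2, \dots$, we have $jh \in G_\theta$, and we may define
\[
    u_j := (H_{jh} - E)^{-1} \big( f|_{\Omega_{jh}} \big) \in H^1_0(\Omega_{jh}).
\]
Then $u_0 = \phi$, and $u_N = 0$ for $N$ large enough, because $f$ vanishes on $\Omega_{Nh}$. Moreover,
\[
    \forall v \in H^1_0(\Omega_{(j+1)h}), \quad Q(u_j, v) = \int_{\Omega_0} f v = Q(u_{j+1}, v).
\]
So $w_j := u_j - u_{j+1} \in H^1_0(\Omega_{jh})$ satisfies $Q(w_j, v) = 0$ for all such $v$, and in particular for $v = u_{j+1}$. Lemma~\ref{lem:step} with $t = (j+1)h$ yields
\[
    Q(u_j) = Q(u_{j+1}) + Q(w_j) \ge Q(u_{j+1}).
\]
Hence $Q(\phi) = Q(u_0) \ge Q(u_N) = 0$.

\medskip

{\bf Step 2: Conclusion.}
Since $C_0^\infty(\Omega_0)$ is dense in the form domain of $H_0$, Step~1 shows that $H_0 \ge E$. Thus every real number outside $\sigma(H_0)$ lies below $\sigma(H_0)$. As this set is nonempty, closed and bounded from below, it equals $[\inf \sigma(H_0), \infty)$.

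It remains to identify the endpoint. For any $\theta$, a function in $C^\infty_0(\R^2)$ can be moved into $\Omega_0$ by a translation in $R_\theta \Z^2$, which does not change its Rayleigh quotient for $-\Delta + V_\theta$. This quotient therefore has the same infimum over $C^\infty_0(\Omega_0)$ as over $C^\infty_0(\R^2)$. In other words, $\inf \sigma(H_0) = \inf \sigma_\bulk = \Sigma$. \qed

\subsection{Rational angles} \label{ssec:rational}

Suppose now that $\tan \theta = p/q$ with $p$ and $q$ coprime, and let $L := \sqrt{p^2 + q^2}$. Then $G_\theta = L^{-1} \Z$, so the smallest available step is $h = 1/L$. Gaps may now be present, but in a bounded range of energies their width is $O(1/L)$. For Lipschitz potentials, a bound of this order is obtained in~\cite[Section 3.1]{Gon}, together with a count of the edge modes. The following one holds for all bounded potentials.

\begin{theorem} \label{th:rational}
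    With this notation, for all $E \ge \Sigma$,
    \[
        {\rm dist} \big( E, \sigma(H^D[\theta]) \big) \le \frac{3}{L} \| V - E \|_\infty^{3/2}.
    \]
\end{theorem}

The proof only requires an explicit smallness condition in Lemma~\ref{lem:step}. It is given in Appendix~\ref{app:explicit}.

\subsection{Higher dimensions}

Nothing changes in Sections~\ref{sec:background} and~\ref{ssec:irrational} if the variable $x_2$ ranges over $\R^{d-1}$. Apart from being real and bounded, the potential only needs to have periods whose first coordinate is positive and arbitrarily small. For a unit vector $\nu \in \R^d$, the group $\{ \nu \cdot m, \ m \in \Z^d \}$ is dense in $\R$ unless $\nu$ is a multiple of an integer vector. After a rotation, we obtain the following.

\begin{theorem}
    Let $d \ge 2$, let $V \in L^\infty(\R^d)$ be real-valued and $\Z^d$-periodic, and let $\nu$ be a unit vector which is not a real multiple of a vector of $\Z^d$. Then the Dirichlet realization of $-\Delta + V$ on $\{ x \cdot \nu > 0 \}$ has spectrum $[\Sigma, \infty)$, where $\Sigma$ is the bottom of the spectrum of $-\Delta + V$ on $L^2(\R^d)$.
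\end{theorem}

\appendix

\section{Size of the gaps for rational angles} \label{app:explicit}

We prove Theorem~\ref{th:rational}. Let $h := 1/L$ and $\delta := {\rm dist}(E, \sigma(H_0))$, and suppose for contradiction that $\delta > 3 h M^{3/2}$, where $M = \| V - E \|_\infty$. Then $E \notin \sigma(H_0)$, and we use the notation of Section~\ref{ssec:moving}. Since $\Sigma = \min \sigma(H_0)$ and $H_0 \ge E - M$, we have
\[
    0 < \delta \le E - \Sigma \le M, \quad \text{and therefore} \quad M h^2 < \tfrac19.
\]
It is enough to show that the conclusion of Lemma~\ref{lem:step} holds for this $h$. Indeed, Step~1 of Section~\ref{ssec:irrational} then gives $H_0 \ge E$, which contradicts $E > \Sigma$.

Let $t$ and $w$ be as in that lemma, and set $g := w(t, \cdot)$. Let $y \in H^1(\Omega_t)$ be the solution of $(-\Delta + M) y = 0$ with trace $g$. Its Fourier transform in $x_2$ is $\re^{-(x_1 - t) \sqrt{k^2 + M}} \, \widehat{g}(k)$, so
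\[
    \| y \|_{L^2(\Omega_t)}^2 \le \frac{1}{2 \sqrt{M}} \| g \|_{L^2(\R)}^2.
\]
Write $Q_t$ for the form $Q$ with the integral restricted to $\Omega_t$, and set $U := M + E - V_\theta$, so that $\| U \|_\infty \le 2M$. The function $z := w|_{\Omega_t} - y$ belongs to $H^1_0(\Omega_t)$, and
\[
    \forall v \in H^1_0(\Omega_t), \quad Q_t(z, v) = - Q_t(y, v) = \int_{\Omega_t} U y v.
\]
This means that $z = (H_t - E)^{-1} (U y)$, hence $| Q_t(z) | \le 4 M^2 \delta^{-1} \| y \|_{L^2(\Omega_t)}^2$. Since $Q_t(w, z) = 0$ and $\delta \le M$, we get
\[
    Q_t(w) = Q_t(y) - Q_t(z) \ge - \Big( M + \frac{4 M^2}{\delta} \Big) \| y \|_{L^2(\Omega_t)}^2 \ge - \frac{5 M^{3/2}}{2 \delta} \| g \|_{L^2(\R)}^2.
\]
Adding the contribution of the strip $S$ and using~\eqref{eq:strip}, we conclude that
\[
    Q(w) \ge \Big( 1 - M h^2 - \frac{5 h M^{3/2}}{2 \delta} \Big) \| \nabla w \|_{L^2(S)}^2 \ge \Big( 1 - \frac19 - \frac56 \Big) \| \nabla w \|_{L^2(S)}^2 \ge 0.
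\]
This proves Theorem~\ref{th:rational}. \qed

\begin{thebibliography}{9}

\bibitem{AW}
P.~Amenoagbadji and M.~I.~Weinstein,
\emph{Continuum honeycomb Schr\"odinger operators with incommensurate line defects},
arXiv:2604.16712 (2026).

\bibitem{Bre}
H.~Brezis,
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations},
Springer, New York, 2011.

\bibitem{GGV}
C.~G\'omez Araya, D.~Gontier and H.~Van Den Bosch,
\emph{Edge states for tight-binding operators with soft walls},
arXiv:2403.02462 (2024).

\bibitem{Gon}
D.~Gontier,
\emph{Spectral properties of periodic systems cut at an angle},
C. R. Math. \textbf{359} (2021), no.~8, 949--958.

\bibitem{HK1}
R.~Hempel and M.~Kohlmann,
\emph{A variational approach to dislocation problems for periodic Schr\"odinger operators},
J. Math. Anal. Appl. \textbf{381} (2011), 166--178.

\bibitem{HK2}
R.~Hempel and M.~Kohlmann,
\emph{Spectral properties of grain boundaries at small angles of rotation},
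J. Spectr. Theory \textbf{1} (2011), 197--219.

\bibitem{Sch}
A.~H.~Schatz,
\emph{An observation concerning Ritz--Galerkin methods with indefinite bilinear forms},
Math. Comp. \textbf{28} (1974), 959--962.

\bibitem{Sma}
S.~Smale,
\emph{On the Morse index theorem},
J. Math. Mech. \textbf{14} (1965), 1049--1055.

\bibitem{Uhl}
K.~Uhlenbeck,
\emph{The Morse index theorem in Hilbert space},
J. Differential Geom. \textbf{8} (1973), 555--564.

\end{thebibliography}

\end{document}
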